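\documentclass[a4paper]{amsart}
\usepackage{amssymb}
\usepackage{mathrsfs}
\usepackage{hyperref}

\newtheorem{lma}{Lemma}[section]
\newtheorem{thm}[lma]{Theorem}
\newtheorem{prop}[lma]{Proposition}
\theoremstyle{definition}
\newtheorem{rmk}[lma]{Remark}
\newtheorem{pbm}[lma]{Problem}
\newtheorem{ntn}[lma]{Notation}

\newcommand{\Z}{{\mathbb{Z}}}
\newcommand{\C}{{\mathbb{C}}}
\newcommand{\N}{{\mathbb{N}}}
\newcommand{\F}{{\mathbb{F}}}
\newcommand{\Prob}{{\mathbb{P}}}
\newcommand{\E}{{\mathscr{E}}}
\newcommand{\QSL}{Q\!S\!L}
\newcommand{\SL}{S\!L}
\newcommand{\QL}{Q\!L}
\newcommand{\I}{\infty}
\DeclareMathOperator*{\avg}{avg}

\title[Group algebras on subspaces and quotients of $L^p$-spaces]{Group algebras acting on subspaces and quotients of $L^p$-spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that the universal algebra of a group for isometric representations on $L^p$-spaces can change when subspaces or quotients of $L^p$-spaces are admitted.
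For a discrete group with a nonabelian free subgroup, admitting subspaces changes it exactly when $p=4,6,8,\ldots$, and admitting subquotients changes it whenever $p\geq4$ or $1<p\leq4/3$.
For the same exponents, agreement of the matrix norms characterizes amenability.
\end{abstract}

\maketitle

%==========================================================================================
\section{Introduction}

The full $C^*$-algebra of a discrete group $G$ is the completion of $\C G$ with respect to all isometric representations on Hilbert spaces.
For $p\in(1,\I)\setminus\{2\}$ this construction has several analogs, because subspaces and quotients of $L^p$-spaces need not be $L^p$-spaces.
Write $\SL^p$, $\QL^p$ and $\QSL^p$ for the classes of Banach spaces isometric to subspaces, quotients, and quotients of subspaces of $L^p$-spaces.
Completing $\C G$ with respect to the isometric representations on the spaces in $L^p$, $\SL^p$, $\QL^p$ and $\QSL^p$, one obtains Banach algebras $F^p(G)$, $F^p_{S}(G)$, $F^p_{Q}(G)$ and $F^p_{QS}(G)$.
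Each of the last three maps contractively into the first.

Both extremes are in use.
The algebra $F^p(G)$ is the full group algebra in Phillips' theory of $L^p$-operator algebras \cite{Phi13}.
The dual of $F^p_{QS}(G)$ is Runde's $p$-analog of the Fourier--Stieltjes algebra \cite{Run05}, up to a convention about conjugate exponents.
Gardella and Thiel compared the four algebras in \cite{GarThi15}, and the problem that arises from this comparison is whether they always coincide.

They do coincide for amenable groups; see \cite{Run05} and \cite{GarThi15}.
If $p$ is not an even integer, the extension theorem of Plotkin, Rudin and Hardin (\cite{Rud76}, \cite{Har81}) gives $F^p_S(G)=F^p(G)$ for every group.
For $p=4,6,8,\ldots$, Rudin found isometries of subspaces that do not extend.
His examples do not decide the problem, since one is free to embed the subspace into another $L^p$-space, and a single isometry can always be made to extend in this way.
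The same exponents were left open by Bader, Furman, Gelander and Monod when they showed that property~(T) gives a spectral gap on subspaces of $L^p$-spaces \cite{BFGM07}.
Cheng has recently proved that their conclusion holds at these exponents as well \cite{Che26}.
To our knowledge, no two of the four algebras have been distinguished for any group or any exponent.

We show that the problem has a negative solution.
Suppose that $G$ contains the free group $F_2$.
Then $F^p_S(G)\to F^p(G)$ is an isomorphism if and only if $p\notin\{4,6,8,\ldots\}$, and the dual statement holds for $F^p_Q(G)$.
Moreover, $F^p_{QS}(G)\to F^p(G)$ fails to be an isomorphism for every $p\in(1,4/3]\cup[4,\I)$; see Theorem~\ref{thm:main}.
The underlying representations exist for \emph{all} nonamenable groups.
Indeed, for $p$ in this range, $G$ is amenable if and only if each of its representations on a $\QSL^p$-space is an equivariant subquotient of a representation on an $L^p$-space.
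For $p=4,6,8,\ldots$ it is enough to consider representations on $\SL^p$-spaces; see Theorem~\ref{thm:amenable}.
For $F^p_{QS}(G)$, the exponents $p\neq2$ between $4/3$ and $4$ remain undecided.

Our starting point is the idea with which Gardella and Thiel \cite{GarThi16} solved Le Merdy's problem on quotients of $L^p$-operator algebras \cite{Mer96}.
Invertible isometries survive the passage to a quotient, while the constraints that Lamperti's theorem imposes on them need not.
In \cite{GarThi16} the constraint concerns one isometry with a gap in its spectrum, and rotation invariance turns it into a contradiction.
One isometry is of no use here, as $\Z$ is amenable.
Instead, we use Lamperti's theorem to control how the functions in an orbit overlap.
Invariance under the group turns this control into a conservation law for mass, which a nonamenable group can violate.
For even $p$, the violation has to be invisible to all moments of order $p$.
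We hide it with tools from cryptography: additive secret sharing, Chaum's protocol for private summation \cite{Cha88}, and the verification of a computation by comparing the views of pairs of participants, as in \cite{IKOS07}.

%==========================================================================================
\section{The representations}

Groups are discrete, scalars are complex, $p\in(1,\I)$, and $p'$ is the conjugate exponent.
By a \emph{representation} of $G$ we mean an action by invertible linear isometries on a Banach space.
We call a representation on $X$ \emph{liftable} if there are a representation on an $L^p$-space $E$, a closed invariant subspace $Y\subseteq E$, and an equivariant linear map $Q\colon Y\to X$ that takes the closed unit ball onto the closed unit ball.
Since $Y$ is reflexive, this says that $X$ is an equivariant isometric subquotient of $E$.

\begin{ntn}
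\label{ntn:norms}
Given a representation of $G$ on $X$ and a matrix $a\in M_n(\C G)$, we write $\|a\|_X$ for the norm of $a$ as an operator on $\ell^p_n(X)$.
If $\E$ is one of the classes $L^p$, $\SL^p$, $\QL^p$, $\QSL^p$, then $\|a\|_\E$ is the supremum of $\|a\|_X$ over all representations on spaces in $\E$.
For $n=1$, these are the norms of the four group algebras.
\end{ntn}

The four classes are closed under $\ell^p$-sums and under ultraproducts; see \cite{Hei80} for the latter.
Passing to dual spaces exchanges $L^p$ with $L^{p'}$, $\SL^p$ with $\QL^{p'}$, and $\QSL^p$ with $\QSL^{p'}$.
It exchanges the corresponding norms too, provided that we transpose $a$ and apply $g\mapsto g^{-1}$ to its entries.
We refer to this as \emph{duality}.

The first two results express liftability in terms of norms.
They are equivariant forms of an argument that goes back to Hernandez \cite{Her83} and Pisier \cite{Pis90}.

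\begin{lma}
\label{lma:coeff}
Let $\E$ be one of the four classes, and let $\varphi$ be a linear functional on $M_n(\C G)$ with $|\varphi(a)|\leq\|a\|_\E$ for all $a$.
Then there are a representation on a space $E$ in $\E$, and vectors $f\in\ell^p_n(E)$ and $\eta\in\ell^{p'}_n(E^*)$ of norm at most one, such that $\varphi(a)=\langle af,\eta\rangle$ for all $a$.
\end{lma}
\begin{proof}
Let $D$ be the set of functionals of this form.
It is balanced.
It is convex, because the convex combination of two of them with weights $t$ and $1-t$ is realized on the $\ell^p$-sum by the vectors
\[
(t^{1/p}f_1,(1-t)^{1/p}f_2)\quad\text{and}\quad(t^{1/p'}\eta_1,(1-t)^{1/p'}\eta_2).
\]
Taking ultraproducts shows that $D$ is closed under pointwise limits.
If $\varphi\notin D$, the Hahn--Banach theorem gives $a$ with $|\varphi(a)|>\sup_{\psi\in D}|\psi(a)|=\|a\|_\E$, contrary to the assumption.
\end{proof}

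\begin{prop}
\label{prop:criterion}
A representation of $G$ on $X$ is liftable if and only if $\|a\|_X\leq\|a\|_{L^p}$ for all $n\in\N$ and all $a\in M_n(\C G)$.
\end{prop}
\begin{proof}
The inequalities pass to invariant subspaces and to equivariant quotients, so they are necessary.
Assume that they hold.
For each $x\in X$, choose $x^*\in X^*$ with $\langle x,x^*\rangle=\|x\|^p=\|x^*\|^{p'}$.

Let $x_1,\ldots,x_n\in X$ and put $R=\sum_j\|x_j\|^p$.
The functional $a\mapsto\sum_{i,j}\langle a_{ij}x_j,x_i^*\rangle$ is bounded by $R\|a\|_{L^p}$.
By Lemma~\ref{lma:coeff}, there are a representation on an $L^p$-space, vectors $f_j$ and functionals $\eta_j$ such that $\sum_j\|f_j\|^p\leq R$, $\sum_j\|\eta_j\|^{p'}\leq R$, and
\[
\langle gf_j,\eta_i\rangle=\langle gx_j,x_i^*\rangle
\]
for all $g$, $i$ and $j$.
Young's inequality gives
\[
\|x_j\|^p=\langle f_j,\eta_j\rangle\leq\tfrac1p\|f_j\|^p+\tfrac1{p'}\|\eta_j\|^{p'}.
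\]
Summing over $j$, we see that all of these are equalities.
Hence $\|f_j\|=\|x_j\|$ and $\|\eta_j\|=\|x_j^*\|$.

An ultraproduct over the finite subsets of $X$ now yields a representation on an $L^p$-space $E$, with vectors $f_x$ and functionals $\eta_x$ for all $x\in X$, such that $\|f_x\|=\|x\|$, $\|\eta_x\|=\|x\|^{p-1}$ and $\langle gf_x,\eta_y\rangle=\langle gx,y^*\rangle$.
Let $Y$ be the closed span of the vectors $gf_x$.
If $f=\sum_jc_jg_jf_{x_j}$ and $y=\sum_jc_jg_jx_j$, then
\[
\|y\|^p=\langle f,\eta_y\rangle\leq\|f\|\,\|y\|^{p-1}.
\]
Thus $f\mapsto y$ defines an equivariant contraction $Q\colon Y\to X$, and $Qf_x=x$ for all $x$.
\end{proof}

We turn to the obstruction.
For $p>2$, any two functions in an $L^p$-space satisfy
\begin{equation}
\label{eq:Clarkson}
\|f+f'\|^p+\|f-f'\|^p\geq2\|f\|^p+2\|f'\|^p,
\end{equation}
with equality if and only if they are \emph{disjoint}, meaning that $ff'=0$; see \cite{Lam58}.
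The next lemma is the form of Lamperti's theorem that we need.

\begin{lma}
\label{lma:Lamperti}
Let $p>2$, and let $U$ be a linear isometry of an $L^p$-space $E$.
Let $H\colon\C^n\to[0,\I)$ be continuous, with $H(\lambda z)=|\lambda|^pH(z)$ for $\lambda\in\C$.
Then
\[
\int H(Uf_1,\ldots,Uf_n)=\int H(f_1,\ldots,f_n)
\]
for all $f_1,\ldots,f_n\in E$.
\end{lma}
\begin{proof}
Both sides are continuous on $E^n$, since $H(z)$ is bounded by a multiple of $\sum_j|z_j|^p$.
So we may assume that $f_j=\sum_ic_{ij}\chi_i$ for finitely many disjoint indicator functions $\chi_i$.
By the equality case of \eqref{eq:Clarkson}, the functions $U\chi_i$ are disjoint.
Both sides therefore equal $\sum_iH(c_{i1},\ldots,c_{in})\|\chi_i\|^p$.
\end{proof}

Suppose that $X$ is liftable, and fix $Q\colon Y\to X$ as in the definition.
By strict convexity, each $x\in X$ has exactly one preimage of norm $\|x\|$.
We denote it by $f_x$ and call it the \emph{lift} of $x$.
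Uniqueness gives $f_{gx}=gf_x$ for $g\in G$.
The map $x\mapsto f_x$ need not be linear, but it respects disjointness in the following sense.

\begin{lma}
\label{lma:disjoint}
Let $p>2$, let $X$ be liftable, and let $x,y\in X$ satisfy
\[
\|x+y\|^p=\|x-y\|^p=\|x\|^p+\|y\|^p.
\]
Then $f_x$ and $f_y$ are disjoint, and $f_{x+y}=f_x+f_y$.
\end{lma}
\begin{proof}
Put $f=\frac12(f_{x+y}+f_{x-y})$ and $f'=\frac12(f_{x+y}-f_{x-y})$.
Then $Qf=x$ and $Qf'=y$, so
\[
2\|x\|^p+2\|y\|^p=\|f+f'\|^p+\|f-f'\|^p\geq2\|f\|^p+2\|f'\|^p\geq2\|x\|^p+2\|y\|^p.
\]
Equality at the first inequality shows that $ff'=0$.
Equality at the second shows that $f=f_x$ and $f'=f_y$.
\end{proof}

Our first example is a renorming of the sum of two copies of the regular representation.
It belongs to the following family of spaces.

\begin{ntn}
\label{ntn:XC}
Let $p\geq4$ and put $r=p/2$.
Let $V$ be a set, and let $C$ be a real $V\times V$ matrix with strictly positive diagonal.
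Assume that $C=B^{\mathrm T}B$, where $B$ has nonnegative entries and finitely supported rows.
We let $X_C$ be the completion of the finitely supported functions on $V$ in the norm given by
\[
\|x\|_C^p=\sum_{u,v\in V}C(u,v)|x_u|^r|x_v|^r=\sum_j\Big(\sum_{u\in V}B(j,u)|x_u|^r\Big)^{p/r}.
\]
Changes of signs act isometrically on $X_C$, and so do the permutations of $V$ that preserve $C$, whether or not they preserve $B$.
\end{ntn}

The last formula embeds $X_C$ isometrically into an $\ell^p$-sum of spaces $\ell^r_d$.
Since $p'<r'\leq2$, independent rotation invariant $r'$-stable random variables span an isometric copy of $\ell^{r'}_d$ in an $L^{p'}$-space.
Hence $\ell^r_d$ is a $\QL^p$-space, and $X_C$ is a $\QSL^p$-space.

\begin{prop}
\label{prop:QS}
Let $p\geq4$, and let $G$ be nonamenable.
Then there is a $G$-invariant matrix $C$ on $V=G\times\{0,1\}$, as in Notation~\ref{ntn:XC}, such that the representation of $G$ on $X_C$ by left translations is not liftable.
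\end{prop}
\begin{proof}
Put $\rho=2^{-p}$.
By Kesten's theorem \cite{Kes59}, some finitely supported probability measure on $G$ has norm less than one in the regular representation on $\ell^2(G)$.
Let $\mu$ be a convolution power of it with norm less than $\rho$.
Define a symmetric matrix $A$ on $V$ by
\[
A\big((g,0),(g',1)\big)=A\big((g',1),(g,0)\big)=\mu(g^{-1}g'),
\]
with all other entries zero.
Then $A$ is $G$-invariant and has norm less than $\rho$ on $\ell^2(V)$.
Set $C=\rho1+A$.

We first factor $C$.
Consider the graph on $V$ whose edges are the pairs $\{u,v\}$ with $A(u,v)>0$.
In each connected component choose a vertex $o$, and define $h$ on that component by $h=\sum_{j\geq0}\rho^{-j}A^j\delta_o$.
Then $h>0$ and $Ah\leq\rho h$ on $V$.
For every finitely supported real function $y$ we have
\[
\langle Cy,y\rangle
=\sum_{\{u,v\}}A(u,v)\Big(\sqrt{\tfrac{h_v}{h_u}}\,y_u+\sqrt{\tfrac{h_u}{h_v}}\,y_v\Big)^2
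+\sum_u\Big(\rho-\frac{(Ah)_u}{h_u}\Big)y_u^2,
\]
where the first sum runs over the edges.
This is a factorization of the required kind.

Assume that $X_C$ is liftable, and write $f_u$ for the lift of $\delta_u$.
Then $\|f_u\|^p=\rho$, and for $u\neq v$ we have
\[
\|\delta_u\pm\delta_v\|_C^p=2\rho+2A(u,v).
\]
By Lemma~\ref{lma:disjoint}, the functions $f_{(g,0)}$, for $g\in G$, are pairwise disjoint, and so are the functions $f_{(g,1)}$.
Set
\[
m(u,v)=\int_{\{f_v\neq0\}}|f_u|^p=\lim_{t\to\I}\int\min(|f_u|,t|f_v|)^p.
\]
Lemma~\ref{lma:Lamperti} shows that $m(gu,gv)=m(u,v)$ for $g\in G$.
For $u\neq v$, the function $f_u+f_v$ is a preimage of $\delta_u+\delta_v$, and so
\[
2A(u,v)\leq\int\big(|f_u+f_v|^p-|f_u|^p-|f_v|^p\big)\leq2^{p-1}\big(m(u,v)+m(v,u)\big).
\]
Here we used that the integrand vanishes wherever $f_uf_v=0$.
Take $u=(1,0)$ and $v=(g,1)$, and sum over $g\in G$.
Using invariance of $m$ and then disjointness, we get
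\[
2\leq2^{p-1}\sum_{g\in G}\Big(m\big((1,0),(g,1)\big)+m\big((1,1),(g^{-1},0)\big)\Big)\leq2^{p-1}\cdot2\rho=1,
\]
which is absurd.
\end{proof}

The second example is spanned by indicator functions on a probability space, which we construct next.
Let $V$ be a $G$-set, and let $(\Sigma_v)_{v\in V}$ be finite sets such that $G$ acts on their disjoint union with $g\Sigma_v=\Sigma_{gv}$.
A \emph{random field} is a family $\omega=(\omega_v)_{v\in V}$ of random variables on a common probability space, where $\omega_v$ takes values in $\Sigma_v$.
We call it \emph{$k$-invariant} if
\[
\Prob(\omega_{gv_1}=g\sigma_1,\ldots,\omega_{gv_k}=g\sigma_k)=\Prob(\omega_{v_1}=\sigma_1,\ldots,\omega_{v_k}=\sigma_k)
\]
for all $g\in G$, $v_j\in V$ and $\sigma_j\in\Sigma_{v_j}$, and \emph{invariant} if this holds for every $k$.
A second random field $\omega'$ is \emph{subordinate} to $\omega$ if
\[
\Prob(\omega_v=\sigma,\ \omega_{v'}=\sigma')=0\quad\text{implies}\quad\Prob(\omega'_v=\sigma,\ \omega'_{v'}=\sigma')=0.
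\]
Repeated indices are allowed in both definitions.

\begin{lma}
\label{lma:field}
Let $G$ be nonamenable, and let $k\in\N$.
Then there is a $k$-invariant random field to which no invariant random field is subordinate.
\end{lma}
\begin{proof}
Since $G$ is nonamenable, there are a finite set $S\subseteq G$ and a map $\psi\colon G\to G$ such that $\psi(g)\in gS$ for all $g$, and every element of $G$ has exactly two preimages; see Section~4.9 of \cite{CecCoo10}.
Let $\F$ be a field of odd prime order greater than $|S|$.
Consider the following equations, for all $g\in G$ and $s\in S$, in unknowns $y(g,s)\in\F$:
\begin{equation}
\label{eq:system}
y(g,s)^2-y(g,s)=0,\qquad\sum_{s\in S}y(g,s)-1=0,\qquad\sum_{s\in S}y(gs^{-1},s)-2=0.
\end{equation}
The group permutes the unknowns and the equations by left translation of $g$.
One solution is given by $y_0(g,s)=1$ if $\psi(g)=gs$, and $y_0(g,s)=0$ otherwise.

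There is no random solution with invariant distribution.
Indeed, a solution takes values in $\{0,1\}$, so the linear equations hold in $\Z$.
Taking expectations at $g=1$, we would obtain
\[
1=\sum_{s\in S}\Prob(y(1,s)=1)=\sum_{s\in S}\Prob(y(s^{-1},s)=1)=2.
\]

We now encode $y_0$.
Put $n=2k+1$.
Introduce new unknowns $u(g,s,i)$ for $i=1,\ldots,n$, called \emph{shares}, substitute $y(g,s)=\sum_iu(g,s,i)$ in \eqref{eq:system}, and expand without collecting terms.
Each equation becomes a sum of more than $k$ terms, and each term involves at most two shares.
Let $V$ be the $G$-set of all positions of terms in all the equations.
For $v\in V$, let $w_v$ be the term in position $v$, let $D(v)$ be the set of shares occurring in it, and let $R(v)\subseteq V$ be the set of positions in the same equation.
Put
\[
\Sigma_v=\F^{D(v)}\times\F^{R(v)}.
\]

Choose the shares uniformly at random subject to $\sum_iu(g,s,i)=y_0(g,s)$, independently for different pairs $(g,s)$.
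Then $\sum_{v\in R}w_v(u)=0$ whenever $R$ is the set of positions of an equation.
Observe that any finite family in $\F$ with sum zero is the family of row sums of an antisymmetric matrix: one can take the matrix to be supported on a single row and the corresponding column.
Given $u$, we may therefore choose, independently for each equation, a uniformly random antisymmetric matrix $(t(v,v'))_{v,v'\in R}$ subject to
\[
\sum_{v'\in R}t(v,v')=w_v(u)\qquad(v\in R).
\]
Define $\omega_v\in\Sigma_v$ to consist of the values of the shares in $D(v)$ and the row $t(v,\cdot)$.

We claim that $\omega$ is $k$-invariant.
Let $W\subseteq V$ have at most $k$ elements.
The terms in $W$ involve at most $2k<n$ shares, so these shares are independent and uniformly distributed in $\F$.
Now fix $u$ and an equation with set of positions $R$.
Call a family of rows $t(v,\cdot)$, for $v\in R\cap W$, \emph{admissible} if it has the prescribed row sums and satisfies $t(v,v')=-t(v',v)$ for $v,v'\in R\cap W$.
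To complete an admissible family to a full matrix, we need an antisymmetric matrix on the nonempty set $R\setminus W$ with row sums
\[
w_{v'}(u)+\sum_{v\in R\cap W}t(v,v')\qquad(v'\in R\setminus W).
\]
These numbers add up to $\sum_{v\in R}w_v(u)=0$, so a completion exists.
Restriction to the rows in $R\cap W$ is thus an affine surjection onto the set of admissible families, and it carries the uniform distribution to the uniform distribution.

In summary, $(\omega_v)_{v\in W}$ can be sampled by choosing the shares involved in $W$ independently and uniformly, and then choosing a uniformly random admissible family for each equation, independently.
This description does not mention $y_0$ and is compatible with the action of $G$.
The claim follows.

Finally, suppose that $\omega'$ is invariant and subordinate to $\omega$.
Write $t'(v,\cdot)$ for the row recorded by $\omega'_v$.
Each of the following conditions involves at most two positions and holds for $\omega$, so it holds almost surely for $\omega'$:
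\begin{enumerate}
\item $\omega'_v$ and $\omega'_{v'}$ give the same values to the shares in $D(v)\cap D(v')$;
\item $t'(v,v')=-t'(v',v)$ for $v'\in R(v)$;
\item the sum of the row $t'(v,\cdot)$ is the value of $w_v$ at the shares recorded by $\omega'_v$.
\end{enumerate}
Every share occurs in some term, so (1) defines random values $u'(g,s,i)$ with invariant joint distribution.
By (2) and (3), the terms of each equation add up to the sum of the entries of an antisymmetric matrix, which is zero.
Hence $y'(g,s)=\sum_iu'(g,s,i)$ satisfies each equation in \eqref{eq:system} almost surely and has invariant distribution.
We have seen that this is impossible.
\end{proof}

\begin{prop}
\label{prop:S}
Let $p\in\{4,6,8,\ldots\}$, and let $G$ be nonamenable.
Then $G$ has a representation on an $\SL^p$-space that is not liftable.
\end{prop}
\begin{proof}
Take $\omega$ from Lemma~\ref{lma:field} with $k=p$.
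Let $\chi_{v,\sigma}$ be the indicator function of the event $\{\omega_v=\sigma\}$, and let $X\subseteq L^p(\Prob)$ be the closed span of these functions.
If $x$ is a finite linear combination of them, then $\|x\|^p=\int x^{p/2}\,\overline{x}^{\,p/2}$ expands into probabilities of events involving at most $p$ positions.
By $p$-invariance, the formula $g\chi_{v,\sigma}=\chi_{gv,g\sigma}$ defines a representation of $G$ on $X$.

Assume that it is liftable.
Write $f_{v,\sigma}$ for the lift of $\chi_{v,\sigma}$, and $f$ for the lift of the constant function $1$.
For each $v$, the functions $\chi_{v,\sigma}$ are disjoint and add up to $1$.
By repeated use of Lemma~\ref{lma:disjoint}, the functions $f_{v,\sigma}$, for $\sigma\in\Sigma_v$, are disjoint and add up to $f$.
Give the underlying measure space the probability measure with density $|f|^p$, and define a random field on it by setting $\omega'_v=\sigma$ on $\{f_{v,\sigma}\neq0\}$.
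Then
\[
\Prob(\omega'_{v_1}=\sigma_1,\ldots,\omega'_{v_j}=\sigma_j)=\int\min\big(|f_{v_1,\sigma_1}|,\ldots,|f_{v_j,\sigma_j}|\big)^p
\]
for every $j\in\N$.
Lifts are equivariant, so $\omega'$ is invariant by Lemma~\ref{lma:Lamperti}.
If $\chi_{v,\sigma}$ and $\chi_{v',\sigma'}$ are disjoint, then so are their lifts, by Lemma~\ref{lma:disjoint}.
Thus $\omega'$ is subordinate to $\omega$, which contradicts the choice of $\omega$.
\end{proof}

Together, the two examples characterize amenability.

\begin{thm}
\label{thm:amenable}
Let $p\in(1,4/3]\cup[4,\I)$.
For a group $G$, the following are equivalent:
\begin{enumerate}
\item $G$ is amenable;
\item every representation of $G$ on a $\QSL^p$-space is liftable;
\item $\|a\|_{\QSL^p}=\|a\|_{L^p}$ for all $n\in\N$ and all $a\in M_n(\C G)$.
\end{enumerate}
If $p\in\{4,6,8,\ldots\}$, then they are also equivalent to each of the following:
\begin{enumerate}
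\setcounter{enumi}{3}
\item every representation of $G$ on an $\SL^p$-space embeds isometrically and equivariantly into a representation on an $L^p$-space;
\item $\|a\|_{\SL^p}=\|a\|_{L^p}$ for all $n\in\N$ and all $a\in M_n(\C G)$.
\end{enumerate}
\end{thm}
\begin{proof}
By Proposition~\ref{prop:criterion}, (2) and (3) are equivalent, and (4) implies (5).
Condition (2) implies (1) for $p\geq4$ by Proposition~\ref{prop:QS}, and the case $p\leq4/3$ follows by applying duality to (3).
Condition (5) implies (1) by Propositions~\ref{prop:criterion} and~\ref{prop:S}.

That (1) implies (2) and (4) is the usual transference argument.
Let $G$ act on $X=Y/Z$, where $Y$ is a closed subspace of an $L^p$-space $E$, and let $(T_i)$ be a left F\o lner net.
Define isometries $J_i\colon X\to\ell^p(G,X)$ by
\[
(J_ix)(g)=|T_i|^{-1/p}\,1_{T_i}(g)\,g^{-1}x.
\]
Let $G$ act on $\ell^p(G,X)$, $\ell^p(G,Y)$ and $\ell^p(G,E)$ by left translation of the variable only.
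Then $\|J_i(gx)-gJ_ix\|\to0$ for all $g$ and $x$.
So the maps $J_i$ induce an equivariant isometry $J$ from $X$ into an ultrapower of $\ell^p(G,X)$.
This ultrapower is an equivariant quotient of the corresponding ultrapower of $\ell^p(G,Y)$, which is an invariant subspace of an $L^p$-space.
Restricting the quotient map to the preimage of $J(X)$ proves (2).
If $Z=0$, then $J$ itself gives the embedding in (4).
\end{proof}

%==========================================================================================
\section{The algebras}

Theorem~\ref{thm:amenable} separates the norms on matrices, possibly by a small factor.
To separate the algebras, we replace matrices by scalars, take tensor powers, and return to a free group.
The first of these steps uses Lamperti's theorem once more.

Let $K_m$ be the group of signed permutations of $m$ points.
A representation of $G$ on $X$ gives a representation of $G\times K_m$ on $\ell^p_m(X)$.
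We write $\avg$ for the average over a finite set.

\begin{lma}
\label{lma:scalar}
Let $p\geq4$, and suppose that a representation of $G$ on $X$ is not liftable.
Then there are $m\in\N$ and $b\in\C[G\times K_m]$ such that $\|b\|_{\ell^p_m(X)}>\|b\|_{L^p}$.
\end{lma}
\begin{proof}
By Proposition~\ref{prop:criterion}, there is $a\in M_n(\C G)$ with $\|a\|_{L^p}\leq1<\|a\|_X$.
Let $M$ be the sum of the $\ell^1$-norms of its entries.
Fix $N\geq2$, put $m=nN$, and let $K_m$ act on the index set $I=\{1,\ldots,n\}\times\{1,\ldots,N\}$.
Denote by $d_\varepsilon\in K_m$ the sign change associated with $\varepsilon\in\{\pm1\}^I$.
For $\alpha,\beta\in I$, define elements of $\C K_m$ by
\[
P_\alpha=\avg_{\varepsilon}\ \varepsilon_\alpha d_\varepsilon,\qquad
e_{\beta,\alpha}=\avg_{\tau(\alpha)=\beta}\tau P_\alpha,
\]
where $\tau$ runs over permutations of $I$.
Set
\[
b=N^{-1/p'}\sum_{i,j=1}^n\sum_{k=1}^Na_{ij}\,e_{(i,1),(j,k)}.
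\]
On $\ell^p_m(X)$, the elements $e_{\beta,\alpha}$ act as matrix units.
Applying $b$ to the vectors $(j,k)\mapsto N^{-1/p}x_j$ shows that $\|b\|_{\ell^p_m(X)}\geq\|a\|_X$.
It therefore suffices to prove that
\begin{equation}
\label{eq:b}
\|b\|_{L^p}^2\leq1+2n^2M^2(2/N)^{2/p},
\end{equation}
and to take $N$ large.

Consider a representation of $G\times K_m$ on an $L^p$-space and a unit vector $\xi$, and put $\xi_\alpha=P_\alpha\xi$.
Bessel's inequality gives $\sum_\alpha|\xi_\alpha|^2\leq\avg_\varepsilon|d_\varepsilon\xi|^2$ pointwise.
Since $p\geq4$, it follows that
\begin{equation}
\label{eq:Bessel}
\sum_\alpha\|\xi_\alpha\|^p\leq\int\Big(\sum_\alpha|\xi_\alpha|^{p/2}\Big)^2\leq\int\Big(\sum_\alpha|\xi_\alpha|^2\Big)^{p/2}\leq1.
\end{equation}
Write $b\xi=\sum_iz_i$, where
\[
z_i=\sum_{j}a_{ij}y_{ij},\qquad
y_{ij}=N^{1/p}\,\avg_{k}\ \avg_{\tau(j,k)=(i,1)}\tau\xi_{(j,k)}.
\]
By convexity and \eqref{eq:Bessel}, we have $\sum_j\|y_{1j}\|^p\leq1$.
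Any permutation sending $(1,1)$ to $(i,1)$ commutes with $G$ and maps $y_{1j}$ to $y_{ij}$ for all $j$.
Hence $\|z_i\|=\|\sum_ja_{ij}y_{1j}\|$, and $\|a\|_{L^p}\leq1$ gives
\begin{equation}
\label{eq:z}
\sum_i\|z_i\|^p\leq1.
\end{equation}

Next we show that the $z_i$ are almost disjoint.
Let $i\neq i'$ and $\alpha,\alpha'\in I$.
Suppose that $\tau$ and $\tau'$ are independent and uniformly distributed subject to $\tau(\alpha)=(i,1)$ and $\tau'(\alpha')=(i',1)$.
Then $\kappa=\tau^{-1}\tau'$ is uniformly distributed on the permutations with $\kappa(\alpha')\neq\alpha$, and these make up at least half of all permutations.
Let $g,g'\in G$, and put $\gamma=g^{-1}g'$.
The expression $\int|ff'|^{p/2}$ is convex in each of $f$ and $f'$.
By Lemma~\ref{lma:Lamperti}, it is unchanged when the same isometry is applied to both.
Therefore
\[
\int\big|(gy_{ij})(g'y_{i'j'})\big|^{p/2}
\leq\frac2N\,\avg_\kappa\int\Big(\sum_\alpha|\xi_\alpha|^{p/2}\Big)\Big(\sum_{\alpha'}|\gamma\kappa\xi_{\alpha'}|^{p/2}\Big),
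\]
where $\kappa$ now runs over all permutations of $I$.
Both factors in the last integrand have $L^2$-norm at most one, by \eqref{eq:Bessel} and Lemma~\ref{lma:Lamperti}.
So the right-hand side is at most $2/N$, and the triangle inequality in $L^{p/2}$ yields
\[
\|z_iz_{i'}\|_{p/2}\leq M^2(2/N)^{2/p}.
\]
Finally, we have the pointwise estimate
\[
\Big|\sum_iz_i\Big|^2\leq\max_i|z_i|^2+2\sum_{i\neq i'}|z_iz_{i'}|.
\]
Taking norms in $L^{p/2}$ and using \eqref{eq:z}, we obtain \eqref{eq:b}.
\end{proof}

By \cite{GarThi16}, a quotient of an $L^p$-operator algebra may fail to be an $L^p$-operator algebra.
The next lemma shows that this does not happen for the quotients of $F^p(G)$ that come from quotients of $G$.

\begin{lma}
\label{lma:quotient}
Let $\theta\colon G\to H$ be a surjective group homomorphism.
Then
\[
\|b\|_{L^p}=\inf\{\|c\|_{L^p}\colon c\in\C G,\ \theta(c)=b\}
\]
for all $b\in\C H$.
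\end{lma}
\begin{proof}
Denote the infimum by $q(b)$.
Composing representations with $\theta$ gives $\|b\|_{L^p}\leq q(b)$.
For the converse, choose a functional $\varphi$ on $\C H$ with $|\varphi|\leq q$ and $\varphi(b)=q(b)$.
By Lemma~\ref{lma:coeff}, there are a representation of $G$ on an $L^p$-space $E$, and $f\in E$ and $\eta\in E^*$ of norm at most one, with $\varphi(\theta(g))=\langle gf,\eta\rangle$ for all $g\in G$.

Let $E_0$ be the space of vectors fixed by $\ker(\theta)$; it carries a representation of $H$.
By the Alaoglu--Birkhoff theorem \cite{AlaBir40}, there is a contractive projection $P$ onto $E_0$ such that $Pf$ lies in the closed convex hull of the orbit of $f$ under $\ker(\theta)$.
It follows that $\varphi(\theta(g))=\langle gPf,\eta\rangle$ for all $g\in G$.
The range of a contractive projection on an $L^p$-space is isometric to an $L^p$-space \cite{Tza69}.
Hence $q(b)=\langle bPf,\eta\rangle\leq\|b\|_{L^p}$.
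\end{proof}

We also use the following observation.
If $H$ is a subgroup of $G$ and $c\in\C H$, then each of the four norms $\|c\|_\E$ is the same whether it is computed for $H$ or for $G$.
One inequality comes from restricting representations.
For the other, a representation of $H$ on $X$ is contained in the restriction of the induced representation of $G$ on $\ell^p(G/H,X)$.

We can now separate the group algebras.

\begin{thm}
\label{thm:main}
Let $G$ be a group containing $F_2$, and let $p\in(1,\I)$.
\begin{enumerate}
\item If $p\leq4/3$ or $p\geq4$, then the canonical map $F^p_{QS}(G)\to F^p(G)$ is not bounded below.
In particular, it is not an isomorphism.
\item The canonical map $F^p_S(G)\to F^p(G)$ is an isomorphism if and only if $p\notin\{4,6,8,\ldots\}$.
\item The canonical map $F^p_Q(G)\to F^p(G)$ is an isomorphism if and only if $p'\notin\{4,6,8,\ldots\}$.
\end{enumerate}
\end{thm}
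\begin{proof}
By duality, it is enough to prove (1) for $p\geq4$, and (2).

The ``if'' part of (2) is known, and we recall the reason.
It is trivial for $p=2$.
When $p$ is not an even integer, Hardin's extension theorem \cite{Har81} implies that every representation on a separable $\SL^p$-space embeds isometrically and equivariantly into a representation on an $L^p$-space; see also Section~2 of \cite{BFGM07}.
The norm $\|c\|_{\SL^p}$ can be computed using representations of the subgroup generated by the support of $c$ on separable spaces, and so it equals $\|c\|_{L^p}$.

Now let either $p\geq4$ and $\E=\QSL^p$, or $p\in\{4,6,8,\ldots\}$ and $\E=\SL^p$.
We must show that $\|c\|_\E/\|c\|_{L^p}$ is unbounded on $\C G\setminus\{0\}$.
Let $X$ be the representation of $F_2$ given by Proposition~\ref{prop:QS} in the first case, and by Proposition~\ref{prop:S} in the second.
By Lemma~\ref{lma:scalar}, there are $m\in\N$, an element $b\in\C H$ for $H=F_2\times K_m$, and a unit vector $x\in\ell^p_m(X)$, such that
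\[
\|bx\|>\|b\|_{L^p}.
\]
After scaling $b$, we may assume that $\|b\|_{L^p}\leq1<\|bx\|$.

Fix $k\in\N$.
We claim that the algebraic $k$-th tensor power of $\ell^p_m(X)$ maps into a space $X_k$ in $\E$, in such a way that the norm is multiplicative on elementary tensors and the product action of $H^k$ is isometric.
In the first case, $X=X_C$ and $\ell^p_m(X)=X_{C'}$ with $C'=1_m\otimes C$.
The matrix $(C')^{\otimes k}$ is again as in Notation~\ref{ntn:XC}, and $H^k$ acts by signed permutations whose underlying permutations preserve it.
We take $X_k$ to be the associated space.
In the second case, $\ell^p_m(X)$ is a subspace of $L^p(\nu)$ for a finite measure $\nu$, and we let $X_k$ be the closed span of the elementary tensors in $L^p(\nu^{\otimes k})$.
Each factor of $H^k$ then acts isometrically by Fubini's theorem.
This proves the claim.

The element $b^{\otimes k}\in\C H^k$ is a product of $k$ copies of $b$, one from each factor.
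Thus
\[
\|b^{\otimes k}\|_{L^p}\leq1,\qquad\text{while}\qquad\|b^{\otimes k}\|_{X_k}\geq\|bx\|^k.
\]
The group $H^k$ is finitely generated, and $G$ contains free groups of every finite rank.
Choose a free subgroup $F\subseteq G$ and a surjective homomorphism $\theta\colon F\to H^k$.
By Lemma~\ref{lma:quotient}, there is $c_k\in\C F$ with $\theta(c_k)=b^{\otimes k}$ and $\|c_k\|_{L^p}\leq2$.
Letting $F$ act on $X_k$ through $\theta$, we find that $\|c_k\|_\E\geq\|bx\|^k$.
Both norms are unchanged when $c_k$ is regarded as an element of $\C G$.
Since $\|bx\|>1$ and $k$ is arbitrary, the proof is complete.
\end{proof}

\begin{rmk}
Let $G$ and $p$ be as in part~(1) of Theorem~\ref{thm:main}.
By the uniform boundedness principle, some bounded functional on $F^p_{QS}(G)$ is unbounded for the norm of $F^p(G)$.
By Lemma~\ref{lma:coeff}, it is a coefficient function of a representation on a $\QSL^p$-space.
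So Runde's space of coefficient functions contains elements that are not coefficients of any representation on an $L^p$-space.
\end{rmk}

\begin{rmk}
Let $p\in\{4,6,8,\ldots\}$.
Applying Proposition~\ref{prop:S} to $F_2$ and Theorem~\ref{thm:amenable} to $\Z$, we obtain an $\SL^p$-space $X$ and two invertible isometries of $X$ with the following property.
Each of them extends to an invertible isometry after a suitable isometric embedding of $X$ into an $L^p$-space, but no embedding works for both.

Infinite groups with property~(T) are nonamenable, and the proof of Proposition~\ref{prop:S} is also valid over the real numbers.
For each such group, therefore, Cheng's theorem \cite{Che26} applies to representations that are not subquotients of representations on $L^p$-spaces.
\end{rmk}

The assumption $p\geq4$ is essential to the construction in Proposition~\ref{prop:QS}, which needs $\ell^{p/2}_2$ to be a $\QSL^p$-space.
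The free subgroup in Theorem~\ref{thm:main} is used only to accommodate the groups $H^k$.
For an arbitrary nonamenable group $G$ and $p\geq4$, Lemma~\ref{lma:scalar} still shows that $F^p_{QS}(G\times K)\to F^p(G\times K)$ is not isometric for some finite group $K$.
This leaves the following question.

\begin{pbm}
Let $p\in(1,\I)\setminus\{2\}$, and suppose that $F^p_{QS}(G)\to F^p(G)$ is an isomorphism.
Must $G$ be amenable?
\end{pbm}

%==========================================================================================
\end{document}
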